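\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand\I{\mathrm{i}}
\newcommand\E[1]{\mathrm{e}^{#1}}
\newcommand\R{\mathbf R}
\newcommand\C{\mathbf C}
\newcommand\cD{\mathcal D}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\cJ{\mathcal J}
\newcommand\wt{\widetilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A sharp criterion for global multi-soliton solutions of the
nonlocal Davey-Stewartson I equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhou proved that a Darboux transformation of degree $n$ gives global
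solutions of the nonlocal Davey-Stewartson I equation when the
spectral parameters are sufficiently close to the imaginary axis. We
replace this assumption by an exact criterion. For the zero seed, any
$n$, any distinct spectral parameters and either sign of the
nonlinearity, the $n$ soliton solutions are global and bounded,
uniformly in their positions and phases, if and only if an explicit
Nevanlinna-Pick interpolation problem is solvable. For parameters
outside the closure of this region, some choice of positions and
phases gives a singularity. Inside the region, solutions with distinct
velocities split into $n$ single solitons with explicit shifts. For the
plane wave seed, a criterion of the same kind is sufficient for both
signs and necessary for one of them, on a background of any amplitude.
\end{abstract}

\section{Introduction}

The nonlocal nonlinear Schr\"odinger equation of Ablowitz and
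Musslimani \cite{AM} has several integrable analogues in $2+1$
dimensions. One of them, due to Fokas \cite{Fokas}, is the nonlocal
Davey-Stewartson I equation
\begin{equation}\label{eq:DS}
\begin{aligned}
&\I u_t=u_{xx}+u_{yy}+2\sigma u^2\bar u^*+2uw_y,\\
&w_{xx}-w_{yy}=2\sigma(u\bar u^*)_y,\qquad \bar w^*=w,
\end{aligned}
\end{equation}
with $\sigma=\pm1$. We write $\bar f(x,y,t)=f(-x,y,t)$. A star denotes
complex conjugation, a dagger the conjugate transpose, and $z_R,z_I$
the real and imaginary parts of $z$.

Explicit solutions of (\ref{eq:DS}) have complex denominators, and it
is difficult to decide whether these vanish. Zhou \cite{Zhou}
constructed a Darboux transformation of degree $n$ and obtained global
solitons from the zero seed and global ``line dark solitons'' from a
plane wave. His two theorems require the spectral parameters to lie in
unspecified small neighbourhoods of distinct imaginary points. The
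second also requires a large background.

Later work produced breathers and lumps \cite{RCH}, rogue waves
\cite{YC}, particular nonsingular waves on the zero background
\cite{Xu}, line solitons in determinant form on a plane wave
\cite{RCPMH}, and dromions of the equation in which both $x$ and $y$
are reflected \cite{LZ}. In $1+1$ dimensions, a sufficient condition
for regularity of multi-solitons of the reverse-time equation is given
in \cite{THL}. We know of no earlier necessary and sufficient
condition for Zhou's two families with arbitrary $n$.

Here such a condition is found. To each soliton we attach a disc or a
point $\cD_k$ in the complex plane, determined by its shape. The
condition says that some holomorphic map $\mu$ of the right half-plane
into itself satisfies $\re(\zeta/\mu(\lambda_k))>0$ for all
$\zeta\in\cD_k$, where $\lambda_k$ are the spectral parameters. Like
the estimates in \cite{Zhou}, it concerns all positions and phases of
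the solitons at once. Its sufficiency comes from a Gram form of the
solutions, familiar for the local equation \cite{GN}, and from
diagonal multipliers of the kind used in robust control \cite{FTD}.
Its necessity comes from convex duality and the Fej\'er-Riesz
factorization, in the spirit of the duality approach to interpolation
\cite{Sarason}.

Section~\ref{sect:LP} recalls the Darboux transformation and proves
the matrix lemmas. Section~\ref{sect:sol} gives the criterion for the
zero seed (Theorem~\ref{thm:sol}) and the splitting into $n$ solitons
(Theorem~\ref{thm:asym}). Section~\ref{sect:dark} treats the plane
wave seed (Theorem~\ref{thm:dark}). There the criterion is exact for
$\sigma=1$, while for $\sigma=-1$ a gap remains between our necessary
and our sufficient condition. Corollaries~\ref{cor:zhou}
and~\ref{cor:dark} recover Zhou's theorems with explicit hypotheses.

\section{Darboux transformation and Pick matrices}\label{sect:LP}

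\subsection{Lax pair and Darboux transformation}

Equation (\ref{eq:DS}) is the compatibility condition of
\begin{equation}\label{eq:LP}
\Phi_x=J\Phi_y+P\Phi,\qquad
\Phi_t=-2\I J\Phi_{yy}-2\I P\Phi_y+\I Q\Phi,
\end{equation}
where $J=\diag(1,-1)$ and
\[
P=\begin{pmatrix}0&-u\\ \sigma\bar u^*&0\end{pmatrix},\qquad
Q=\begin{pmatrix}-\sigma u\bar u^*-w_y-w_x&u_x+u_y\\
\sigma(\bar u^*)_x-\sigma(\bar u^*)_y&\sigma u\bar u^*+w_y-w_x
\end{pmatrix}.
\]
We use the following facts from \cite[Section 2]{Zhou}. Let
$K=\left(\begin{smallmatrix}0&\sigma\\1&0\end{smallmatrix}\right)$ and
$\partial=\partial_y$. The map $\Phi\mapsto K\bar\Phi^*$ preserves
solutions of (\ref{eq:LP}). Take $n$ matrix solutions
$H_k=(\Phi_k,K\bar\Phi_k^*)$ and form the block Wronskian
$W=(\partial^{n-j}H_k)_{1\le j,k\le n}$. Where $\det W\ne0$, there is
a unique operator $G=\partial^n+G_1\partial^{n-1}+\dots+G_n$ with
$GH_k=0$ for all $k$, and
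\begin{equation}\label{eq:DT}
\wt u=u+2(G_1)_{12},\qquad \wt w=w+2\,\partial\log\det W
\end{equation}
solves (\ref{eq:DS}). The formula for $\wt w$ is written in
\cite{Zhou} for $n=1$. It follows for all $n$ by iteration, since
$\det W$ is, up to sign, the product of the determinants of the
successive steps. Multiplying $H_k$ on the right by a constant
invertible matrix does not change (\ref{eq:DT}). We omit real additive
constants in $\wt w$.

The solution $(\wt u,\wt w)$ is called \emph{global} if $\det W$ has
no zero in $\R^3$, and \emph{singular} otherwise. In all cases below,
$\det W$ does not vanish identically on any line parallel to the $y$
axis. Hence each of its zeros is a pole of $\wt w$.

\subsection{Pick matrices}

Let $p_1,\dots,p_N$ be distinct points, called nodes, in
$\Pi=\{z:\re z>0\}$. For $m\in\C^N$ put
\[
\Gamma=\Big(\frac1{p_j^*+p_k}\Big)_{j,k},\qquad
\cP(m)=\Big(\frac{m_j^*+m_k}{p_j^*+p_k}\Big)_{j,k}.
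\]
The matrix $\Gamma$ is positive definite, being the Gram matrix of the
functions $\E{-p_ks}$ on $s>0$. Let $\cD_1,\dots,\cD_N$ be closed
discs in $\C$. Radius zero is allowed, and a point is its own
boundary.

\begin{definition}\label{def:adm}
The discs are \emph{admissible} at the nodes $p_k$ if there is
$m\in\C^N$ with
\begin{equation}\label{eq:adm}
\cP(m)\ge0,\qquad \re(m_k^*\zeta)>0\quad(\zeta\in\cD_k,\ k=1,\dots,N).
\end{equation}
They are \emph{weakly admissible} if this holds for some $m\neq0$ with
$\ge$ in place of $>$.
\end{definition}

Adding a small positive number to all $m_k$ adds a positive multiple
of $\Gamma$ to $\cP(m)$, so we may assume $\cP(m)>0$ in
(\ref{eq:adm}). By Pick's theorem \cite[Chapter I]{Garnett},
$\cP(m)\ge0$ holds exactly when $m_k=\mu(p_k)$ for a holomorphic $\mu$
on $\Pi$ with $\re\mu\ge0$. This gives the description in the
Introduction. The proofs use only (\ref{eq:adm}).

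Admissibility is an open condition, and weak admissibility describes
its closure. Indeed, a limit of admissible data is weakly admissible,
as one sees by normalizing $\|m\|=1$. Conversely, $\cP(m)\ge0$ and
$m\ne0$ force every $m_k\neq0$, because a zero diagonal entry makes
its row vanish. So if $m$ satisfies the weak inequalities, the discs
$\cD_k+sm_k$ are admissible for all $s>0$.

For $v,q\in\C^N$ define
\[
q_k(v)=v_k^*(\Gamma v)_k,\qquad
h_v(z)=\sum_k\frac{v_k}{z+p_k},\qquad
R_q(z)=\sum_k\Big(\frac{q_k}{p_k^*-z}+\frac{q_k^*}{p_k+z}\Big).
\]
Then
\begin{equation}\label{eq:dual}
v^\dagger\cP(m)v=2\re\sum_km_k^*q_k(v).
\end{equation}
Let $\cQ$ be the closed convex cone of all $q$ with $R_q\ge0$ on
$\I\R$. It contains the coordinate unit vectors. If $q\in\cQ$ vanishes
outside a set $S$ of indices, then its restriction to $S$ lies in the
corresponding cone for the nodes $p_k$, $k\in S$.

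\begin{lemma}\label{lem:cone}
(i) $\cQ=\{q(v):v\in\C^N\}$. For $0\neq q\in\cQ$ there is $v$ such
that $q(v)=q$ and $h_v$ has no zero in $\Pi$. This $v$ is unique up to
a factor of modulus one.

(ii) $\cQ$ lies in the hyperplane $\im\sum q_k=0$. Its interior
$\cQ^\circ$ in this hyperplane is dense in $\cQ$, and on $\cQ^\circ$
the vector $v$ can be chosen continuously.
\end{lemma}

\begin{proof}
We have $(\Gamma v)_k=h_v(p_k^*)$. Comparing principal parts gives
\[
h_v(z)\,h_v(-z^*)^*=R_{q(v)}(z).
\]
Hence $R_{q(v)}=|h_v|^2$ on $\I\R$, and $q(v)\in\cQ$.

Put $F_q(s)=R_q(\I s)\prod_k|\I s+p_k|^2$. The map $q\mapsto F_q$ is
real linear and injective, so it is a bijection onto the real
polynomials of degree at most $2N-1$. The coefficient of $s^{2N-1}$
vanishes exactly when $\im\sum q_k=0$.

If $0\ne q\in\cQ$, then $F_q\ge0$, so $\deg F_q\le2N-2$. Its real
roots have even multiplicity and the others occur in conjugate pairs.
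Therefore $F_q(s)=|f(\I s)|^2$ for a polynomial $f$ of degree at most
$N-1$ without zeros in $\Pi$, unique up to a unimodular factor. Write
$f(z)/\prod_k(z+p_k)=h_v(z)$. Then $R_{q(v)}=R_q$, which proves (i).

The set $\cQ^\circ$ corresponds to the strictly positive polynomials
of degree exactly $2N-2$. For these, the factor $f$ with positive
leading coefficient depends continuously on $F_q$. This proves (ii).
\end{proof}

\begin{lemma}\label{lem:alt}
Suppose that $0$ is not on the boundary of any $\cD_k$. If the discs
are not admissible, there is $0\ne q\in\cQ$ such that
\begin{equation}\label{eq:alt}
-q_k\in(0,\infty)\,\cD_k\quad\text{whenever }q_k\ne0.
\end{equation}
If they are not weakly admissible, $q$ can be taken in $\cQ^\circ$
with all $q_k\ne0$.
\end{lemma}

\begin{proof}
If $0$ is interior to some $\cD_k$, then $(0,\infty)\cD_k=\C$, and the
$k$-th unit vector proves the first assertion. Otherwise the compact
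convex set
\[
\Big\{(-t_k\zeta_k)_k:\ \zeta_k\in\cD_k,\ t_k\ge0,\ \sum t_k=1\Big\}
\]
does not contain $0$. If it missed $\cQ$, some functional
$\re\sum m_k^*q_k$ would be negative on it and nonnegative on $\cQ$.
By (\ref{eq:dual}) and Lemma~\ref{lem:cone}, this $m$ would satisfy
(\ref{eq:adm}).

For the second assertion, consider the convex sets $\cQ^\circ$ and
$\prod_k\big(-(0,\infty)\cD_k\big)$. Both are invariant under positive
scaling. If they were disjoint, a nonzero separating functional would
show weak admissibility in the same way. So they have a common point
$q$. If $q_k=0$, then $0$ is interior to $\cD_k$, and we add the
$k$-th unit vector to $q$.
\end{proof}

The next lemma bounds determinants from below, and the one after it
produces zeros. We write $E=\diag(e_1,\dots,e_N)$ and
$\Delta=(I+E^\dagger E)^{1/2}$.

\begin{lemma}\label{lem:lower}
Let $C$ and $B$ be constant matrices. Suppose that, for some diagonal
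matrix $\mathbf m$, both $\mathbf m^\dagger C$ and
$\mathbf m^\dagger B$ have positive definite Hermitian parts. Then
there is $\epsilon>0$ such that $M=C+E^\dagger BE$ satisfies
\[
\|\Delta M^{-1}\Delta\|\le\epsilon^{-1},\qquad
|\det M|\ge\epsilon^N\prod_j(1+|e_j|^2)
\qquad\text{for all }e\in\C^N.
\]
\end{lemma}

\begin{proof}
Since $\mathbf m$ commutes with $E$, the Hermitian part of
$\mathbf m^\dagger M$ is at least $\epsilon_1\Delta^2$, with
$\epsilon_1>0$ independent of $e$. Thus
$\widehat M=\Delta^{-1}M\Delta^{-1}$ satisfies
$\re(z^\dagger\mathbf m^\dagger\widehat Mz)\ge\epsilon_1\|z\|^2$. All
singular values of $\widehat M$ are therefore at least
$\epsilon=\epsilon_1/\|\mathbf m\|$.
\end{proof}

\begin{lemma}\label{lem:zero}
Suppose that the nonzero points $d_1,\dots,d_N$ are not weakly
admissible. On each compact subset of $(0,\infty)^N$, let the matrices
$Z_X(e)$ be defined and continuous for large $X$ and tend uniformly to
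$0$ as $X\to\infty$. Then for each large $X$ there is
$e\in(0,\infty)^N$ with
\[
\det\big(\diag(d_k)+E\Gamma E+Z_X(e)\big)=0.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:alt} gives $q^0=(-t_k^0d_k)_k\in\cQ^\circ$ with all
$t_k^0>0$. Some $d_l$ is not real, since otherwise $m=(\I,\dots,\I)$
would show weak admissibility. Put $t_l(s)=t_l^0+s$ and $t_k(s)=t_k^0$
for $k\ne l$.

Let $(q,s)$ range over a small closed ball about $(q^0,0)$, with
$\im\sum q_k=0$ and $s$ real. Take $v=v(q)$ from
Lemma~\ref{lem:cone}(ii). All $v_k$ are nonzero because all $q_k$ are.
Set
\[
e_k=\frac{|v_k|}{\sqrt{t_k(s)}},\qquad z_k=\frac{v_k}{e_k},\qquad
\eta_k=z_k^*\big(Z_X(e)z\big)_k,
\]
and define a continuous map $(q,s)\mapsto(q',s')$ by
\[
s'=-\frac{\im\sum_k\eta_k}{\im d_l},\qquad q_k'=-t_k(s')d_k-\eta_k.
\]
Then $\im\sum q_k'=0$, and $(q',s')\to(q^0,0)$ uniformly as
$X\to\infty$. For large $X$, Brouwer's theorem gives a fixed point. At
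that point
\[
z_k^*\big((\diag(d_j)+E\Gamma E+Z_X)z\big)_k=t_k(s)d_k+q_k+\eta_k=0
\]
for every $k$. Hence $z$ is a null vector.
\end{proof}

\section{Soliton solutions}\label{sect:sol}

In this section $u=w=0$. The $k$-th soliton has a spectral parameter
$\lambda_k\in\Pi$, a constant $c_k\in\C$ that fixes its position and
phase, and a shape matrix
\[
C_k=\begin{pmatrix}\alpha_k&\sigma\beta_k^*\\ \beta_k&\alpha_k^*
\end{pmatrix},\qquad \alpha_k\ne0,\quad \det C_k\ne0.
\]
Put
\[
e_k=\E{\lambda_k(y+x)-2\I\lambda_k^2t+c_k},\qquad
e_{n+k}=\bar e_k^*,\qquad E_k=\diag(e_k,e_{n+k}).
\]
With $Y_k=\lambda_{kR}(y+4\lambda_{kI}t)+c_{kR}$ we have
$|e_k|=\E{Y_k+\lambda_{kR}x}$ and $|e_{n+k}|=\E{Y_k-\lambda_{kR}x}$.
The disc of the soliton is
\begin{equation}\label{eq:disc}
\cD_k=\{\zeta:|\zeta-\alpha_k|\le|\beta_k|\}\quad(\sigma=1),\qquad
\cD_k=\{\alpha_k\}\quad(\sigma=-1).
\end{equation}
Its boundary does not contain $0$.

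\subsection{Single soliton solutions}

The transformation of degree one with
$H=E_k+2\lambda_{kR}E_k^{*-1}C_k$ gives
\begin{equation}\label{eq:one}
U_k(x,y,t;c_k)=
\frac{2\sigma\beta_k^*e_ke_{n+k}^*}
{(\alpha_k+r)(\alpha_k^*+r')-\sigma|\beta_k|^2},\qquad
r=\frac{|e_k|^2}{2\lambda_{kR}},\quad
r'=\frac{|e_{n+k}|^2}{2\lambda_{kR}}.
\end{equation}
Here $r$ and $r'$ range independently over $(0,\infty)$. If $\alpha_k$
is not real, a zero of the denominator requires $r=r'$ and
$|\alpha_k+r|^2=\sigma|\beta_k|^2$. If $\alpha_k>0$, the denominator
takes exactly the values greater than $\det C_k$. If $\alpha_k<0$, it
takes all real values. So a single soliton is global if and only if
$\cD_k$ misses $(-\infty,0]$. This is admissibility for $N=1$.

\subsection{Multiple soliton solutions}

Let $\lambda_1,\dots,\lambda_n\in\Pi$ be distinct, and use them as
nodes. Put $\omega(z)=\prod_j(z+\lambda_j^*)$ and
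\[
\Omega_k=\diag\big(\omega(\lambda_k),\omega(\lambda_k)^*\big),\qquad
\Omega_k'=\diag\big(\omega'(-\lambda_k^*),\omega'(-\lambda_k^*)^*\big).
\]
We apply (\ref{eq:DT}) with
\begin{equation}\label{eq:H}
H_k=E_k+E_k^{*-1}N_k,\qquad N_k=(\Omega_k')^{-1}C_k\Omega_k.
\end{equation}
These matrices solve (\ref{eq:LP}) and have the form
$(\Phi_k,K\bar\Phi_k^*)$. Let $C$ be the $2n\times2n$ matrix with the
block $C_k$ in rows and columns $k,n+k$ and zeros elsewhere. Set
\[
M=C+E^\dagger(\Gamma\oplus\Gamma^*)E,\qquad \tau=\det M,\qquad
E=\diag(e_1,\dots,e_{2n}).
\]
Let $\mathbf 1_+=(1,\dots,1,0,\dots,0)$ and
$\mathbf 1_-=(0,\dots,0,1,\dots,1)$, each with $n$ ones.

\begin{lemma}\label{lem:gram}
The functions $\det W$ and $\tau$ have the same zeros, and
\begin{equation}\label{eq:gram}
\wt u=-2\,\mathbf 1_+EM^{-1}E^\dagger\mathbf 1_-^T,\qquad
\wt w=2\tau_y/\tau.
\end{equation}
\end{lemma}

\begin{proof}
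Polynomials $g_1,g_2$ with $\deg g_1\le n$ and $\deg g_2<n$ can be
written uniquely as
\[
g_1(z)=\omega(z)\Big(\gamma+\sum_{j=1}^n
\frac{X_je_j^*}{z+\lambda_j^*}\Big),\qquad
g_2(z)=\omega(z^*)^*\sum_{j=1}^n\frac{X_{n+j}e_{n+j}^*}{z+\lambda_j}.
\]
Let $X=(X_1,\dots,X_{2n})$ and $V=\gamma\mathbf 1_+E+XM$. Then
\begin{align*}
(g_1(\partial),g_2(\partial))H_k
&=\big(g_1(\lambda_k)e_k,\ g_2(\lambda_k^*)e_{n+k}\big)
+\Big(\frac{g_1(-\lambda_k^*)}{e_k^*},\
\frac{g_2(-\lambda_k)}{e_{n+k}^*}\Big)N_k\\
&=(V_k,V_{n+k})\,\Omega_k.
\end{align*}
For $\gamma=0$, the left sides define the linear map whose matrix in
the monomial basis is $W$. Hence $\det W$ is a nonzero constant times
$\tau/\det E^*$. Since $\partial\log\det E^*=2\sum\lambda_{kR}$ is a
real constant, the formula for $\wt w$ follows.

The first row of $G$ corresponds to $\gamma=1$ and $V=0$, so
$X=-\mathbf 1_+EM^{-1}$. The coefficient of $z^{n-1}$ in $g_2$ is
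$(G_1)_{12}=XE^\dagger\mathbf 1_-^T$.
\end{proof}

Note that $\tau\to\det C\ne0$ as $y\to-\infty$. We now fix
$\lambda_k,\alpha_k,\beta_k$ and let $c=(c_1,\dots,c_n)$ vary.

\begin{theorem}\label{thm:sol}
Let $\sigma=\pm1$ and $n\ge1$, and consider the discs (\ref{eq:disc})
at the nodes $\lambda_k$.

(i) If the discs are admissible, the solution (\ref{eq:gram}) is
global for every $c\in\C^n$. The functions $\wt u,\wt w$ and each of
their derivatives are bounded on $\R^3$, uniformly in $c$. Moreover,
with a constant independent of $c$,
\begin{equation}\label{eq:decay}
|\wt u|\le\mathrm{const}\sum_{k=1}^n
\frac1{\cosh(2\lambda_{kR}x)+\cosh(2Y_k)}.
\end{equation}

(ii) Conversely, if $\wt w$ is bounded uniformly in $c$, the discs are
admissible.

(iii) If the discs are not weakly admissible, the solution is singular
for some $c$.
\end{theorem}

\begin{proof}
(i) Take $m$ as in (\ref{eq:adm}) with $\cP(m)>0$, and let
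$\mathbf m=\diag(m_1,\dots,m_n,m_1^*,\dots,m_n^*)$. The Hermitian part
of $\mathbf m^\dagger(\Gamma\oplus\Gamma^*)$ is
$\frac12(\cP(m)\oplus\cP(m)^*)>0$. The Hermitian part of the $k$-th
block of $\mathbf m^\dagger C$ has least eigenvalue
\[
\re(m_k^*\alpha_k)-\tfrac{1+\sigma}2|m_k\beta_k|
=\min_{\zeta\in\cD_k}\re(m_k^*\zeta)>0.
\]
By Lemma~\ref{lem:lower},
\begin{equation}\label{eq:lower}
|\tau|\ge\epsilon^{2n}\prod_{j=1}^{2n}(1+|e_j|^2).
\end{equation}

Next, $E^{\dagger-1}ME^{-1}$ is a constant matrix plus the direct sum
of the blocks $E_k^{\dagger-1}C_kE_k^{-1}$. Its determinant is
$\tau/|\det E|^2$. Bordering it by $\mathbf 1_+$ and $\mathbf 1_-^T$,
with $0$ in the corner, gives the determinant
$\tau\wt u/(2|\det E|^2)$. Expand both determinants in minors of the
blocks. This shows that $\tau$ and $\tau\wt u$ are linear
combinations, with coefficients independent of $c$, of products
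$\prod_kf_k$ in which
\[
f_k\in\{1,\ |e_k|^2,\ |e_{n+k}|^2,\ |e_ke_{n+k}|^2,\
e_ke_{n+k}^*,\ e_k^*e_{n+k}\}.
\]
Each product is the exponential of an affine function of $(x,y,t)$,
and it is $O(|\tau|)$ by (\ref{eq:lower}). This bounds $\wt u$,
$\wt w$ and their derivatives.

Regard the $e_j$ as independent variables, and multiply
$e_1,\dots,e_n$ by $\E{\I\phi}$. Then $M$ is unchanged and $\tau\wt u$
is multiplied by $\E{\I\phi}$. So every product occurring in
$\tau\wt u$ has a factor $f_k=e_ke_{n+k}^*$. Now (\ref{eq:decay})
follows from (\ref{eq:lower}) and
\[
\frac{(1+|e_k|^2)(1+|e_{n+k}|^2)}{|e_ke_{n+k}|}
=2\cosh(2\lambda_{kR}x)+2\cosh(2Y_k).
\]

(ii) Suppose that $|\tau_y/\tau|\le L$ for all $c$. Then $\tau$ has no
zeros, and
\begin{equation}\label{eq:harnack}
|\tau(x,y+s,t)|\le\E{L|s|}\,|\tau(x,y,t)|.
\end{equation}
Assume that the discs are not admissible. Take $q$ from
Lemma~\ref{lem:alt} and put $S=\{k:q_k\ne0\}$. Let $c_{kR}\to-\infty$
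for $k\notin S$. Then $\tau$ tends to $\prod_{k\notin S}\det C_k$
times the function $\tau$ of the solitons in $S$, and
(\ref{eq:harnack}) persists. We may therefore assume that all
$q_k\ne0$. By Lemma~\ref{lem:cone}, $q=q(v)$ with all $v_k\neq0$.

Let $\sigma=1$. By (\ref{eq:alt}), the ray from $0$ through $-q_k$
contains a nonzero boundary point of $\cD_k$. Hence there is $z_k\ne0$
with
\[
\alpha_k|z_k|^2+\beta_k^*z_k^{*2}=-q_k.
\]
Choose $\E{c_k}=v_k/z_k$, and put
$z=(z_1,\dots,z_n,z_1^*,\dots,z_n^*)^T$. At the origin we have
$e_kz_k=v_k$ and $e_{n+k}=e_k^*$. Therefore
\[
z_k^*(Mz)_k=\alpha_k|z_k|^2+\beta_k^*z_k^{*2}+q_k=0,\qquad
(Mz)_{n+k}=(Mz)_k^*=0.
\]
Thus $\tau(0,0,0)=0$. By (\ref{eq:harnack}), $\tau(0,s,0)=0$ for all
$s$. This contradicts $\tau\to\det C$ as $s\to-\infty$.

Let $\sigma=-1$. The number $d_k=\alpha_k+|\beta_k|^2/\alpha_k^*$ is a
positive multiple of $\alpha_k$, so $q_k=-t_kd_k$ with $t_k>0$. At the
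point $(X,s-X,0)$ we have $e_k=\E{\lambda_ks+c_k}$, and $e_{n+k}\to0$
as $X\to\infty$. The lower right $n\times n$ block of $M$ tends to
$\diag(\alpha_k^*)$, and its Schur complement tends to
\begin{equation}\label{eq:limit}
\diag(d_k)+E_+^\dagger\Gamma E_+,\qquad E_+=\diag(e_1,\dots,e_n).
\end{equation}
Choose $\E{c_k}=v_k/\sqrt{t_k}$. At $s=0$ the matrix (\ref{eq:limit})
annihilates the vector $(\sqrt{t_k})_k$. Letting $X\to\infty$ in
(\ref{eq:harnack}), we see that its determinant vanishes for every
$s$. This is again impossible as $s\to-\infty$.

(iii) For $\sigma=1$, Lemma~\ref{lem:alt} now gives $q$ with all
$q_k\ne0$. The construction in (ii) then yields $\tau(0,0,0)=0$
without removing any soliton. For $\sigma=-1$, take $c$ real. At
$(X,-X,0)$ the Schur complement equals (\ref{eq:limit}) plus a matrix
$Z_X(e_1,\dots,e_n)$ that tends to $0$ locally uniformly. The points
$d_k$ are not weakly admissible, so Lemma~\ref{lem:zero} gives a zero
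of $\tau$ at a finite $X$.
\end{proof}

The decay statements in \cite[Theorem 1]{Zhou} follow from
(\ref{eq:decay}). The next theorem describes the $n$ peaks themselves.

\begin{theorem}\label{thm:asym}
Suppose that the discs are admissible and the $\lambda_{kI}$ are
distinct. Put
\[
T_k^\pm=\prod_{j:\ \pm(\lambda_{jI}-\lambda_{kI})>0}
\frac{\lambda_k-\lambda_j}{\lambda_k+\lambda_j^*}.
\]
There is $\epsilon>0$ such that, for each $c$,
\[
\sup_{(x,y)\in\R^2}\Big|\wt u-\sum_{k=1}^nU_k(x,y,t;c_k+\log T_k^\pm)
\Big|=O(\E{-\epsilon|t|})\qquad(t\to\pm\infty).
\]
\end{theorem}

\begin{proof}
Let $n\ge2$ and $a=2\min_{j\ne k}|\lambda_{jI}-\lambda_{kI}|$. The $n$
regions $|x|+|y+4\lambda_{kI}t|<a|t|$ are disjoint. By
(\ref{eq:decay}), $\wt u$ is exponentially small outside their union.
Each disc is admissible by itself, so $U_k$ is exponentially small
outside the $k$-th region. It remains to compare $\wt u$ with $U_k$ in
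that region.

Let $\cJ=\{j:(\lambda_{jI}-\lambda_{kI})t>0\}$ and $T=T_k^\pm$. In the
$k$-th region, $e_j$ and $e_{n+j}$ are exponentially large for
$j\in\cJ$, and exponentially small for the other $j\ne k$. With
$\Sigma=E\Delta^{-1}$ we have
\[
\wt u=-2\,\mathbf 1_+\Sigma\widehat M^{-1}\Sigma^\dagger\mathbf 1_-^T,
\qquad \widehat M=\Delta^{-1}C\Delta^{-1}
+\Sigma^\dagger(\Gamma\oplus\Gamma^*)\Sigma.
\]
The matrix $\widehat M^{-1}$ is bounded by Lemma~\ref{lem:lower}. So,
with an exponentially small error, we may replace the diagonal entries
$(\Delta_l^{-1},\Sigma_l)$ by $(0,e_l/|e_l|)$ for the large $e_l$ and
by $(1,0)$ for the small ones. The small indices then decouple, and
the unimodular factors cancel.

Now eliminate the indices $j,n+j$ with $j\in\cJ$ by a Schur
complement. We use $\Gamma^*=\Gamma^T$ and the identities
\[
\Gamma_{kk}-\Gamma_{k\cJ}\Gamma_{\cJ\cJ}^{-1}\Gamma_{\cJ k}
=\frac{|T|^2}{2\lambda_{kR}},\qquad
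1-(1,\dots,1)\Gamma_{\cJ\cJ}^{-1}\Gamma_{\cJ k}=T.
\]
The first follows from Cauchy's determinant. The second holds because
a function $1-\sum_{j\in\cJ}X_j/(z+\lambda_j^*)$ that vanishes at all
$\lambda_j$, $j\in\cJ$, equals
$\prod_{j\in\cJ}(z-\lambda_j)/(z+\lambda_j^*)$. The eliminated block
adds no separate term, since it does not couple the indices $j$ to the
indices $n+j$. What remains is
\[
-2T^2\Big[\Big(E_k^{\dagger-1}C_kE_k^{-1}
+\frac{|T|^2}{2\lambda_{kR}}I\Big)^{-1}\Big]_{12}
=U_k(x,y,t;c_k+\log T).\qedhere
\]
\end{proof}

We can also say exactly which shapes may be combined with arbitrary
spectral parameters.

\begin{corollary}\label{cor:all}
The conclusion of Theorem~\ref{thm:sol}(i) holds for every choice of
distinct $\lambda_k\in\Pi$ if and only if no $\cD_k$ contains $0$ and
the convex hull of $\bigcup_k\cD_k$ contains no negative number. In
particular it holds if $\re\alpha_k>\frac{1+\sigma}2|\beta_k|$ for all
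$k$.
\end{corollary}

\begin{proof}
Assume the geometric condition. Separating the hull from $(-\infty,0)$
gives $m_0\ne0$ with $\re m_0\ge0$ and $\re(m_0^*\zeta)\ge0$ on all
discs. If $\re m_0>0$, then $\cP(m_0,\dots,m_0)>0$, and
$m_k=m_0+s\alpha_k$ satisfies (\ref{eq:adm}) for small $s>0$. If
$\re m_0=0$, then $\re(m_0^*\zeta)$ vanishes on the discs only at
positive real $\zeta$, and $m_k=m_0+s$ works.

Conversely, assume admissibility for all nodes. Since $\re m_k\ge0$,
each disc misses $(-\infty,0]$. Let all $\lambda_k\to1$, and let $m$
be a limit of unit vectors satisfying (\ref{eq:adm}). The matrix
$(m_j^*+m_k)$ is positive semidefinite, and its principal minors of
order two are $-|m_j-m_k|^2$. So all $m_k$ equal one number
$m_0\neq0$, with $\re m_0\ge0$ and $\re(m_0^*\zeta)\ge0$ on the hull.
A negative number in the hull would force $\re m_0=0$, so that all
discs lie on one side of the real axis. That number would then be a
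convex combination of real points of the discs. But these points are
positive.
\end{proof}

The solutions in \cite[Section 3]{Zhou} are obtained from
\[
H_k=E_k\begin{pmatrix}1&\sigma b_k^*\\b_k&1\end{pmatrix}
+E_k^{*-1}\begin{pmatrix}1&\sigma a_k^*\\a_k&1\end{pmatrix},\qquad
|a_k|,|b_k|<1,\quad c_k=0.
\]
We may assume $\lambda_{kR}>0$ there, since replacing $\lambda_k$ by
$-\lambda_k^*$ only interchanges $a_k$ and $b_k$. Multiplying on the
right by the inverse of the first constant matrix gives (\ref{eq:H})
with
\begin{equation}\label{eq:dict}
\alpha_k=\frac{1-\sigma a_k^*b_k}{2\lambda_{kR}(1-\sigma|b_k|^2)}
\prod_{j\ne k}\Big(1-\frac{2\lambda_{kR}}{\lambda_j^*+\lambda_k}\Big),
\qquad
\frac{|\beta_k|}{|\alpha_k|}=\frac{|a_k-b_k|}{|1-\sigma a_k^*b_k|}.
\end{equation}

\begin{corollary}\label{cor:zhou}
Let $|a_k|,|b_k|<1$ and
$s_k=\sum_{j\ne k}2\lambda_{kR}/|\lambda_j^*+\lambda_k|$. If
\[
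|a_kb_k|+2s_k^2\le1\qquad(k=1,\dots,n),
\]
then the data (\ref{eq:dict}) are admissible. In particular, for
$n\ge2$ and distinct real $\kappa_k$, this is the case when
\[
|\lambda_k-\I\kappa_k|<\frac{\min_{j\ne l}|\kappa_j-\kappa_l|}{2n}
\sqrt{\frac{1-\max_j|a_jb_j|}2}\qquad(k=1,\dots,n).
\]
\end{corollary}

\begin{proof}
Take $m_k=\alpha_k/|\alpha_k|$. Since $|a_k-b_k|<|1-a_k^*b_k|$, we
have $\re(m_k^*\zeta)>0$ on $\cD_k$. Next, $|\arg(1-z)|\le\arcsin|z|$
for $|z|<1$, and $\arcsin$ is superadditive on $[0,1]$. Also
$1-2s_k^2=\cos(2\arcsin s_k)$. Therefore
\[
|\arg m_k|\le\arcsin|a_kb_k|+\arcsin s_k\le\frac\pi2-\arcsin s_k.
\]
So $\cP(m)_{kk}\ge s_k/\lambda_{kR}\ge\sum_{j\ne k}|\cP(m)_{jk}|$, and
$\cP(m)\ge0$ by diagonal dominance.

For the last assertion, let $a$ denote the square root. From
$|\lambda_j^*+\lambda_k|\ge|\lambda_{jI}-\lambda_{kI}|$ we get
$s_k\le a(n-1)/(n-a)\le a$.
\end{proof}

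\begin{remark}
The hypothesis on $\lambda_k$ in \cite[Theorem 1]{Zhou} cannot simply
be deleted. Take $\sigma=1$, $n=2$, real $0<\lambda_1<\lambda_2$ and
$a_k,b_k\in(-1,1)$. By (\ref{eq:dict}), $M$ is Hermitian and
$\alpha_2<0$. So $M$ has a negative eigenvalue as $y\to-\infty$, while
it is positive definite as $y\to+\infty$. Hence $\tau$ vanishes on
every line parallel to the $y$ axis.
\end{remark}

\section{``Line dark soliton'' solutions}\label{sect:dark}

Now let $\rho\ne0$, $\varrho=\sigma|\rho|^2$,
$u=\rho\E{-2\I\varrho t}$ and $w=0$. For $p\ne0$, the system
(\ref{eq:LP}) has the solution \cite[Section 4]{Zhou}
\[
\Psi(p)=\E{\theta(p)}
\begin{pmatrix}\E{-\I\varrho t}\\ \rho^{-1}p\,\E{\I\varrho t}\end{pmatrix},
\qquad
\theta(p)=\frac p2(y-x)+\frac{\varrho}{2p}(y+x)
+\frac\I2\Big(p^2-\frac{\varrho^2}{p^2}\Big)t.
\]
It satisfies
\begin{equation}\label{eq:sym}
\theta(-p^*)=-\theta(p)^*,\qquad
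K\bar\Psi(p)^*=\frac{\sigma p^*}{\rho^*}\Psi(\varrho/p^*).
\end{equation}
Take distinct $\lambda_k\in\Pi$ with $|\lambda_k|<|\rho|$, constants
$\nu_k$ of modulus one and real positions $c_k$, for $k=1,\dots,n$.
Put $p_k=\lambda_k$, write $\chi_j=-p_j^*/p_j$, and define
\[
(p_{n+k},\nu_{n+k},c_{n+k})=
\begin{cases}
(|\rho|^2/\lambda_k^*,\ \nu_k^*/\chi_k,\ c_k),&\sigma=1,\\
(|\rho|^2/\lambda_k,\ \nu_k\chi_k,\ -c_k),&\sigma=-1.
\end{cases}
\]
The $2n$ nodes $p_j$ are distinct points of $\Pi$. Since $p_k$ and
$p_{n+k}$ can be interchanged, the assumption $|\lambda_k|<|\rho|$
excludes only the circle $|\lambda_k|=|\rho|$. For $j=1,\dots,2n$ set
\[
\Phi_j=\E{c_j}\Psi(p_j)+\nu_j\E{-c_j}\Psi(-p_j^*),\qquad
e_j=\E{\theta(p_j)+c_j},\qquad r_j=|e_j|^2,
\]
\begin{equation}\label{eq:delta}
\delta_j=\nu_j\chi_j^{1-n}\pi_j,\qquad
\pi_j=\prod_{l\ne j}\frac{p_l^*-p_j^*}{p_l^*+p_j},\qquad
d_j=\frac{\delta_j}{2p_{jR}}.
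\end{equation}
By (\ref{eq:sym}), $K\bar\Phi_k^*$ is a constant multiple of
$\Phi_{n+k}$, so we can use $H_k=(\Phi_k,\Phi_{n+k})$. The solutions
in \cite{Zhou} have $\nu_k=1$ and $c_k=0$.

\subsection{Single ``line dark soliton'' solutions}

For $n=1$ we have $0<|\delta_1|<1$. By Lemma~\ref{lem:gramdark} below,
the denominator is proportional to
\[
\delta_1\delta_2+\delta_2r_1+\delta_1r_2+|\delta_1|^2r_1r_2,
\]
where $r_1,r_2$ range independently over $(0,\infty)$. Here
$\delta_2=\delta_1^*$ if $\sigma=1$, and $\delta_2=\delta_1$ if
$\sigma=-1$. For nonreal $\delta_1$, a zero requires $r_1=r_2$ in the
first case and $r_1r_2=1$ in the second. For real $\delta_1$, there is
a zero exactly when $\delta_1<0$. It follows that for $\sigma=1$ the
solution is global if and only if $\re\delta_1>-|\delta_1|^2$. For
$\sigma=-1$ it is global if and only if $\delta_1\notin(-\infty,0)$.

\subsection{Multiple ``line dark soliton'' solutions}

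Let $M=\diag(d_j)+E^\dagger\Gamma E$, of order $2n$. Expansion in
principal minors gives
\begin{equation}\label{eq:taudark}
\tau=\det M=\sum_{S\subset\{1,\dots,2n\}}\det\Gamma_{SS}
\prod_{j\notin S}d_j\prod_{j\in S}r_j.
\end{equation}
Let $\tau_1$ be the same sum with $\chi_jr_j$ in place of $r_j$. All
coefficients in (\ref{eq:taudark}) are nonzero, and
$\partial\log r_j\ne0$ because $|p_j|\ne|\rho|$. So a single term
dominates as $y\to\infty$, and $\tau$ does not vanish identically on
any line parallel to the $y$ axis.

\begin{lemma}\label{lem:gramdark}
The functions $\det W$ and $\tau$ have the same zeros, and
\begin{equation}\label{eq:gramdark}
\wt u=\frac{\varrho^n}{\prod_jp_j^*}\,u\,\frac{\tau_1}\tau,\qquad
\wt w=2\tau_y/\tau.
\end{equation}
The constant factor has modulus one. Moreover
$\delta_{n+k}=\delta_k^*$ if $\sigma=1$, and $\delta_{n+k}=\delta_k$
if $\sigma=-1$.
\end{lemma}

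\begin{proof}
Let $g_1=\gamma z^n+\cdots$ and $g_2=\gamma'z^{n-1}+\cdots$ be
polynomials. Put $\ell(z)=\frac12(z+\varrho/z)$ and
$L(z)=g_1(\ell(z))+u^{-1}z\,g_2(\ell(z))$. Then
\[
(g_1(\partial),g_2(\partial))\Psi(p)=\E{\theta(p)-\I\varrho t}L(p).
\]
The functions $1,z,\ell,z\ell,\dots,z\ell^{n-1},\ell^n$ introduce one
new power of $z$ at a time. They therefore form a basis of the Laurent
polynomials with exponents from $-n$ to $n$. With
$\omega(z)=\prod_{j=1}^{2n}(z+p_j^*)$, we can thus parametrize
$(g_1,g_2)$ by $\gamma$ and a row vector $X$ through
\[
z^{n-1}L(z)=\omega(z)\Big(\frac{\gamma_0}z
+\sum_j\frac{X_je_j^*}{z+p_j^*}\Big),\qquad
\gamma_0=\frac{\gamma\varrho^n}{2^n\omega(0)}.
\]
Evaluating at $p_j$ and at $-p_j^*$ gives
\[
(g_1(\partial),g_2(\partial))\Phi_j
=\E{-\I\varrho t}p_j^{1-n}\omega(p_j)
\Big(\frac{\gamma_0e_j}{p_j}+(XM)_j\Big).
\]
The case $\gamma=0$ shows that $\det W$ is $\tau/\det E^*$ times a
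nonvanishing function of $t$. The constant
$\partial\log\det E^*=\sum\ell(p_j)^*$ is real, which gives $\wt w$.

The first row of $G$ has $\gamma=1$ and $X=-\gamma_0\xi M^{-1}$, where
$\xi$ is the row $(e_j/p_j)_j$. Let $\eta$ be the column $(e_j^*)_j$.
The coefficient of $z^n$ in $L$ gives
\[
\frac{\wt u}u=1+\frac{2\gamma'}u
=2^n\gamma_0(1-\xi M^{-1}\eta)
=\frac{\varrho^n}{\omega(0)}\,\frac{\det(M-\eta\xi)}{\det M}.
\]
Since $\Gamma_{jk}-1/p_k=-p_j^*\Gamma_{jk}/p_k$, we have
$\det(M-\eta\xi)=\tau_1$. Also $|\omega(0)|=|\rho|^{2n}$.

Finally, pair the nodes in the $2n-1$ factors of $\pi_{n+k}$ with
those in $\pi_k$. For $\sigma=1$ this gives
$\pi_{n+k}=\chi_k^{2n-1}\pi_k^*$, and $\chi_{n+k}=\chi_k$. For
$\sigma=-1$ it gives $\pi_{n+k}=\chi_k^{1-2n}\pi_k$, and
$\chi_{n+k}=\chi_k^{-1}$. Substitution in (\ref{eq:delta}) proves the
last assertion.
\end{proof}

\begin{theorem}\label{thm:dark}
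Consider the points $\cD_j=\{\delta_j\}$ at the $2n$ nodes $p_j$.

(i) Let $\sigma=\pm1$. If the points are admissible, the solution
(\ref{eq:gramdark}) is global for every $c\in\R^n$. The functions
$\wt u,\wt w$ and each of their derivatives are bounded on $\R^3$,
uniformly in $c$, and
\begin{equation}\label{eq:darkdecay}
\big||\wt u|^2-|\rho|^2\big|\le\mathrm{const}\sum_{j=1}^{2n}
\frac1{\cosh^2(\re\theta(p_j)+c_j)}.
\end{equation}

(ii) Let $\sigma=1$. If $\wt w$ is bounded uniformly in $c$, the
points are admissible. If they are not weakly admissible, the solution
is singular for some $c$.

(iii) Let $\sigma=-1$. If $\delta_1,\dots,\delta_n$ are not weakly
admissible at the $n$ nodes $\lambda_1,\dots,\lambda_n$, the solution
is singular for some $c$.
\end{theorem}

\begin{proof}
(i) Lemma~\ref{lem:lower} with $\mathbf m=\diag(m_j)$ gives
$|\tau|\ge\epsilon^{2n}\prod_j(1+r_j)$. The bounds on $\wt u$, $\wt w$
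and their derivatives follow from (\ref{eq:taudark}).

Expand $|\tau_1|^2-|\tau|^2$ as a sum over pairs of subsets $S,S'$.
The terms with $S=S'$ cancel because $|\chi_j|=1$. In any other term
some $r_j$ occurs exactly to the first power. After division by
$|\tau|^2$, that term is $O(r_j/(1+r_j)^2)$. This is
(\ref{eq:darkdecay}).

(ii) We need a zero of $\tau$ that respects the constraint
$c_{n+k}=c_k$. Let $j\mapsto j'$ interchange $k$ and $n+k$, so that
$p_{j'}=|\rho|^2/p_j^*$. Define $\hat v$ by
$\hat v_{j'}=|\rho|v_j^*/p_j^*$. Then
\begin{equation}\label{eq:hat}
h_{\hat v}(z)=\frac{|\rho|}z\,h_v(|\rho|^2/z^*)^*,\qquad
q_{j'}(\hat v)=q_j(v)^*.
\end{equation}
By Lemma~\ref{lem:cone}, $\cQ$ is invariant under
$(q_j)\mapsto(q_{j'}^*)$.

Suppose that the points are not admissible, and take $q$ from
Lemma~\ref{lem:alt}. Since $\delta_{j'}=\delta_j^*$, we may replace
$q_j$ by $q_j+q_{j'}^*$. Thus we can assume $q_{j'}=q_j^*$. The set
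$S=\{j:q_j\ne0\}$ is nonempty and invariant under $j\mapsto j'$.

Apply Lemma~\ref{lem:cone} to the nodes in $S$, and write $q=q(v)$
with $h_v$ free of zeros in $\Pi$. By (\ref{eq:hat}), $\hat v$ has the
same two properties. The uniqueness of $v$ gives
$|v_{j'}|=|\rho||v_j|/|p_j|$. We also have
$|d_{j'}|=|d_j||p_j|^2/|\rho|^2$. Hence the choice
\[
\E{c_j}=|v_j|\,|d_j/q_j|^{1/2}\qquad(j\in S)
\]
satisfies $c_{j'}=c_j$. With $z_j=v_j\E{-c_j}$, we get at the origin
\[
z_j^*(M_{SS}z)_j=d_j|q_j/d_j|+q_j=0\qquad(j\in S).
\]
So $\det M_{SS}(0,0,0)=0$.

If the points are not weakly admissible, $S$ can be taken to contain
all indices, and the solution is singular. In general, suppose that
$\wt w$ is uniformly bounded, and let $c_j\to-\infty$ for $j\notin S$
in (\ref{eq:harnack}). We obtain $\det M_{SS}(0,s,0)=0$ for all $s$.
But this determinant tends to $\prod_{j\in S}d_j\neq0$ as
$s\to-\infty$.

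(iii) By (\ref{eq:taudark}), we may replace each $e_j$ in $M$ by
$|e_j|$. At the point $(X,0,0)$, the choice of $c$ prescribes
$|e_1|,\dots,|e_n|$ arbitrarily, and
\[
|e_{n+k}|=|e_k|^{-1}\E{-X\re(p_k+p_{n+k})}\to0\qquad(X\to\infty).
\]
So the Schur complement of the lower right block of $M$ has the form
required in Lemma~\ref{lem:zero}, for the nodes
$\lambda_1,\dots,\lambda_n$. That lemma gives a zero of $\tau$.
\end{proof}

\begin{corollary}\label{cor:dark}
The conclusion of Theorem~\ref{thm:dark}(i) holds if $\re\delta_k>0$
for $k=1,\dots,n$. For any given $\rho$ and $\lambda_k$ as above, this
allows an open half-circle of values for each $\nu_k$. For $\nu_k=1$
it is satisfied when
\begin{equation}\label{eq:darkexpl}
2\lambda_{kR}\Big(\frac{n-1}{|\lambda_k|}
+\sum_{1\le j\le2n,\ j\ne k}\frac1{|p_j^*+\lambda_k|}\Big)<1
\qquad(k=1,\dots,n).
\end{equation}
\end{corollary}

\begin{proof}
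Take $m=(1,\dots,1)$ and use Lemma~\ref{lem:gramdark}. For $\nu_k=1$,
\[
\delta_k=\Big(1-\frac{2\lambda_{kR}}{\lambda_k^*}\Big)^{n-1}
\prod_{j\ne k}\Big(1-\frac{2\lambda_{kR}}{p_j^*+\lambda_k}\Big).
\]
As in Corollary~\ref{cor:zhou}, (\ref{eq:darkexpl}) gives
$|\arg\delta_k|<\pi/2$.
\end{proof}

\begin{remark}
Fix distinct nonzero real $\kappa_k$ and any $\rho_0>\max|\kappa_k|$.
Condition (\ref{eq:darkexpl}) holds for all $|\rho|>\rho_0$ once each
$\lambda_k$ is close enough to $\I\kappa_k$. Together with
(\ref{eq:darkdecay}), this recovers \cite[Theorem 2]{Zhou} for
$\lambda_{kR}\ne0$. A purely imaginary $\lambda_k$ creates no line.
\end{remark}

\end{document}
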